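\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand*{\Cov}{\mathrel{\mathsf{C}}}
\newcommand*{\Den}{\mathrel{\mathsf{D}}}
\newcommand*{\src}{\mathsf{s}}
\newcommand*{\rng}{\mathsf{r}}
\newcommand*{\LT}{\mathcal{L}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Locally Tight Groupoids via Stone Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Bice and Starling that
locally tight filters form a locally compact locally Hausdorff \'etale
groupoid, and of its converse.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Exel's tight groupoid \cite{Exel2008} turns an inverse semigroup into an ample
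\'etale groupoid. Bice and Starling found a way to reach non-ample groupoids as
well, first Hausdorff ones in \cite{BSH} and then locally Hausdorff ones in
\cite{BS}. They start from an ordered groupoid $G$ whose order, thought of as
compact containment of open bisections, satisfies a covering axiom making it an
`abstract local bi-pseudobasis'. Their main theorem \cite[Theorem 6.3]{BS} says
that the locally tight filters in $G$ then form a locally compact locally
Hausdorff \'etale groupoid $\LT(G)$. Conversely, any such groupoid can be
recovered in this way from a suitable family of its open bisections
\cite[Theorem 6.5]{BS}.

Their proof has three layers. Compactness is imported from the theory of tight
subsets in \cite{BSH}, which is built on a selection principle extending
K\"onig's lemma. (That theory was later subsumed by a duality for entailment
relations in \cite{BK}.) Next, a series of combinatorial arguments shows that
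tightness and the topology can be tested below any one element of a filter.
Finally, the groupoid is obtained from a calculus of atlases and cosets, and its
operations are checked against a basis of open sets.

Here we get by with one observation. Suppose the order has been represented by
open sets $Y_p$ in some space, in a way that respects covers but need not
separate points. We call this a \emph{model}. Then, whichever model we chose,
the space $O^p$ of locally tight filters containing $p$ is a quotient of $Y_p$.
We use this three times.
\begin{enumerate}
\item A Stone space provides a model, so $\LT(G)$ is locally compact.
\item Pulling a model back along the source map $\src$ gives another model, so
$O^g$ and $O^{\src(g)}$ are the same quotient of the same space. This makes
$\LT(G)$ \'etale.
\item A concrete family of open sets is a model of itself, which yields the
converse.
\end{enumerate}

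Several ingredients are old. The Stone space is that of the regular open algebra
familiar from forcing \cite[Lemma III.4.8]{Kunen}, which was linked to tight
spectra of posets in \cite{BSS}. Presenting a compact Hausdorff space as a
quotient of such a Stone space goes back to Gleason \cite{Gleason}, and is used
to treat de Vries duality in \cite{BBSV}. Groupoids of filters come from
\cite{Lenz} and \cite{LMS}. What we add is the notion of a model, the quotient
theorem and the pullback argument. The proofs rely only on Zorn's lemma and
elementary topology.

\subsection*{Outline}

In \S\ref{Models} we define models and construct one. The quotient theorem is
Theorem \ref{Quotient} in \S\ref{Filters}. It leads to the Hausdorff criterion
in Theorem \ref{Hausdorff} and, in \S\ref{Concrete}, to the recovery of spaces
in Theorem \ref{Recovery}. We multiply filters in \S\ref{Ordered}, and prove the
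main theorem and its converse in \S\ref{Groupoid} as Theorems \ref{Main} and
\ref{Converse}.

These last four theorems are the key results of \cite{BS}, with their original
hypotheses. A reader who only wants Theorem \ref{Main} can go straight from
Corollary \ref{LCLH} to \S\ref{Ordered}.

\section{Models}\label{Models}

\begin{center}
\textbf{Throughout, $\prec$ is a transitive relation on $P$ which is round,\\
meaning that every $p\in P$ has some $q\prec p$.}
\end{center}

We follow the notation of \cite{BS}, identifying $p$ with $\{p\}$ where
convenient. For $Q\subseteq P$, let
\[Q^\succ=\{p:\exists q\in Q\ (p\prec q)\}\qquad\text{and}\qquad
Q^\prec=\{p:\exists q\in Q\ (q\prec p)\}.\]
Write $Q\prec R$ for $Q\subseteq R^\succ$ and $p\preceq q$ for
$p^\succ\subseteq q^\succ$. The two cover relations are
\begin{align*}
Q\Den R\qquad&\Leftrightarrow\qquad
q^\succ\cap R^\succ\neq\emptyset\text{ for all }q\in Q^\succ,\\
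Q\Cov R\qquad&\Leftrightarrow\qquad Q\Den F\prec R\text{ for some finite }F.
\end{align*}
Both persist when $Q$ shrinks or $R$ grows. On subsets of $p^\succ$, both depend
only on the order within $p^\succ$. Also $\Den$ is transitive and, by roundness,
reflexive. So $Q\Den S\Cov R$ implies $Q\Cov R$, and $q\prec r$ implies
$q\Cov r$.

\begin{dfn}
Consider the following condition on a pair $r,s\in P$.
\begin{equation}\label{Meet}\tag{Meet}
r'^\succ\cap s'^\succ\Cov r^\succ\cap s^\succ\qquad
\text{for all }r'\prec r\text{ and }s'\prec s.
\end{equation}
If it holds for all pairs then $P$ is an \emph{abstract bi-pseudobasis}. If it
holds whenever $r,s\preceq p$ for some $p$ then $P$ is an \emph{abstract local
bi-pseudobasis}.
\end{dfn}

In a topological space, $O\Subset N$ means $O\subseteq K\subseteq N$ for some
compact $K$.

\begin{dfn}
Let $(Y_p)_{p\in P}$ be open Hausdorff subspaces of a space $Y$, and put
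$Y_Q=\bigcup_{q\in Q}Y_q$. We call $(Y_p)$ a \emph{model} of $P$ if, for every
$p\in P$,
\begin{align}
\label{M1}\tag{M1}&Y_p=Y_{p^\succ}\quad\text{and}\quad Y_q\Subset Y_p
&&\text{for all }q\prec p,\\
\label{M2}\tag{M2}&Y_r\cap Y_s=Y_{r^\succ\cap s^\succ}
&&\text{for all }r,s\prec p,\\
\label{M3}\tag{M3}&Q\Cov R\quad\Leftrightarrow\quad Y_Q\Subset Y_R
&&\text{for all }Q,R\subseteq p^\succ.
\end{align}
\end{dfn}

\begin{prp}\label{Stone}
There are open subsets $(Y_p)_{p\in P}$ of a compact Hausdorff space $Y$ such
that, for all $Q,R\subseteq P$ and $r,s\in P$,
\begin{gather}
\label{Closure}Q\Cov R\qquad\Leftrightarrow\qquad\overline{Y_Q}\subseteq Y_R,\\
\label{Dense}Y_{r^\succ\cap s^\succ}\text{ is a dense subset of }Y_r\cap Y_s,\\
\label{Equal}Y_{r^\succ\cap s^\succ}=Y_r\cap Y_s\qquad\Leftrightarrow\qquad
r,s\text{ satisfy \eqref{Meet}}.
\end{gather}
If $P$ is an abstract local bi-pseudobasis then $(Y_p)$ is a model, the
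\emph{Stone model}.
\end{prp}

\begin{proof}
We may assume $P\neq\emptyset$. Call $A\subseteq P$ a \emph{down-set} if
$A^\succ\subseteq A$. Let $Y$ consist of the maximal families of down-sets with
the finite intersection property, and put $[A]=\{y\in Y:A\in y\}$. Maximality
and Zorn's lemma give
\[[A\cap B]=[A]\cap[B],\qquad[A]=\emptyset\ \Leftrightarrow\ A=\emptyset,
\qquad Y\setminus[A]=[A^*],\]
where $A^*$ is the largest down-set disjoint from $A$. So the sets $[A]$ form a
basis for both the open and the closed sets of a Hausdorff topology. It is
compact, for if sets $[A_i]$ have the finite intersection property then so do
the $A_i$, and these extend to some $y\in\bigcap_i[A_i]$. Define
\[Y_p=\bigcup_{q\prec p}[q^\succ].\]

A non-empty open subset of $[A]$ contains $[B]$ for some non-empty down-set
$B\subseteq A$, and hence contains $[q^\succ]\neq\emptyset$ for any
$q\in B^\succ$. Thus
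\begin{equation}\label{PiBase}
\text{each non-empty open subset of $[A]$ contains $[q^\succ]$ for some
$q\in A^\succ$.}
\end{equation}
It follows that $\overline{Y_A}=[A]$ for down-sets $A$. Likewise
$\overline{Y_Q}=[Q^\succ]$ for arbitrary $Q$, as
$Y_{Q^\succ}\subseteq Y_Q\subseteq[Q^\succ]$.

\begin{itemize}
\item[\eqref{Closure}] Let $F$ be finite. By \eqref{PiBase}, the open set
$[Q^\succ]\setminus\bigcup_{f\in F}[f^\succ]$ is non-empty iff
$q^\succ\cap F^\succ=\emptyset$ for some $q\in Q^\succ$. So $Q\Den F$ iff
$[Q^\succ]\subseteq\bigcup_{f\in F}[f^\succ]$. By compactness, this holds for
some finite $F\prec R$ iff $[Q^\succ]\subseteq Y_R$.

\item[\eqref{Dense}] We have
$Y_{r^\succ\cap s^\succ}\subseteq Y_r\cap Y_s\subseteq[r^\succ\cap s^\succ]
=\overline{Y_{r^\succ\cap s^\succ}}$.

\item[\eqref{Equal}] By \eqref{Closure}, \eqref{Meet} says that
$[r'^\succ]\cap[s'^\succ]\subseteq Y_{r^\succ\cap s^\succ}$ for all $r'\prec r$
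and $s'\prec s$. The union of the sets on the left is $Y_r\cap Y_s$.
\end{itemize}

In an abstract local bi-pseudobasis, \eqref{Equal} gives \eqref{M2} and, taking
$r=s=p$, the first half of \eqref{M1}. The second half holds because
$Y_q\subseteq[q^\succ]\subseteq Y_p$, while \eqref{M3} follows from
\eqref{Closure}.
\end{proof}

\section{Locally Tight Filters}\label{Filters}

A set $T\subseteq P$ is \emph{directed} if any $t,u\in T$ have some $s\in T$
with $s\prec t,u$. A \emph{filter} is a non-empty directed $T$ with
$T^\prec\subseteq T$. In this case $T=(T\cap t^\succ)^\prec$ for each $t\in T$,
so two filters are equal once they contain $t$ and agree on $t^\succ$.

\begin{dfn}
A filter $T$ is \emph{locally tight} if
\[s,t\in T\quad\text{and}\quad s\prec t\qquad\Rightarrow\qquad
s\not\Cov t^\succ\setminus T.\]
The space $\LT(P)$ of these filters has the topology generated by
\[O^p_R=\{T\in\LT(P):p\in T\text{ and }R\Cov p^\succ\setminus T\}
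\qquad(R\Cov p).\]
In particular, $O^p=O^p_\emptyset=\{T\in\LT(P):p\in T\}$ is open.
\end{dfn}

\begin{rmk}
In \cite[Definition 2.1]{BS}, $s$ is replaced by the set of lower bounds in
$t^\succ$ of a finite subset of $T\cap t^\succ$. For filters this makes no
difference, since each such set contains some $s\in T\cap t^\succ$, and
conversely $s^\succ\Den s$.
\end{rmk}

\begin{prp}\label{ChartHausdorff}
The subspace $O^p$ is Hausdorff, for every $p\in P$.
\end{prp}

\begin{proof}
Distinct $T,U\in O^p$ differ on $p^\succ$, say $r\prec p$ lies in
$U\setminus T$. Take $f\in U$ with $f\prec r$. Then $U\in O^f$ and $T\in O^p_f$,
while $O^f\cap O^p_f=\emptyset$ by local tightness.
\end{proof}

Everything that follows rests on the next result.

\begin{thm}\label{Quotient}
For any model $(Y_p)$ of $P$ and any $p\in P$, the formula
\[\pi_p(y)=\{q\prec p:y\in Y_q\}^\prec\]
defines a continuous closed surjection $\pi_p:Y_p\to O^p$, and hence a quotient
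map. Moreover, for all $t\in\pi_p(y)$,
\begin{equation}\label{Segment}
y\in Y_t\qquad\text{and}\qquad\pi_p(y)\cap t^\succ=\{q\prec t:y\in Y_q\}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{M1} and \eqref{M2}, $\{q\prec p:y\in Y_q\}$ is non-empty and directed,
so $T=\pi_p(y)$ is a filter containing it and $p$. By \eqref{M1}, $y\in Y_t$ for
all $t\in T$. Now say $q\prec t\in T$ and $y\in Y_q$. Take $s\in T$ with
$s\prec p,t$. Then \eqref{M2} yields $u\prec q,s$ with $y\in Y_u$. As $u\prec p$,
we get $q\in T$, which proves \eqref{Segment}. In particular,
\begin{equation}\label{Agree}
s\prec p\qquad\Rightarrow\qquad\pi_p=\pi_s\text{ on }Y_s.
\end{equation}

\emph{Locally tight.} If $s\prec t$ are in $T=\pi_p(y)$ then
$y\in Y_s\setminus Y_{t^\succ\setminus T}$, by \eqref{Segment}. So
$s\not\Cov t^\succ\setminus T$, by \eqref{M3}.

\emph{Surjective.} Take any $T\in O^p$ and put $W=p^\succ\setminus T$. For
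$s\in T\cap p^\succ$, let $K_s$ be the closure of $Y_s$ in the Hausdorff space
$Y_p$. By \eqref{M1}, $K_s$ is compact and $K_s\subseteq Y_r$ whenever
$s\prec r\prec p$. By local tightness and \eqref{M3}, $K_s\nsubseteq Y_W$. As
$T$ is directed, the compact sets $K_s\setminus Y_W$ have the finite
intersection property and so share a point $y$. For $r\prec p$ we then have
$y\in Y_r$ iff $r\in T$. Thus $\pi_p(y)=T$.

\emph{Continuous.} Say $T=\pi_p(y)\in O^q_R$. Taking $s\in T$ with $s\prec p,q$,
we see from \eqref{Agree} that $\pi_p=\pi_q$ near $y$, so we may assume $q=p$.
Put $W=p^\succ\setminus T$ and take finite $F$ with $R\Den F\prec W$. By
\eqref{M1}, $Y_F\Subset Y_W=Y_{W^\succ}$, so $Y_F\Subset Y_H$ for some finite
$H\prec W$. Then \eqref{M3} gives $F\Cov H$ and hence $R\Cov H$. By \eqref{M1}
again, $Y_H\subseteq K\subseteq Y_W$ for some compact $K$. As $y\notin Y_W$, the
set $Y_p\setminus K$ is an open neighbourhood of $y$. Every $z$ in it satisfies
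$H\subseteq p^\succ\setminus\pi_p(z)$, so $\pi_p(z)\in O^p_R$.

\emph{Closed.} Let $Z\subseteq Y_p$ be closed. Given $q\prec p$, take compact
$K$ with $Y_q\subseteq K\subseteq Y_p$. As $\pi_p^{-1}[O^q]=Y_q$,
\[\pi_p[Z]\cap O^q=\pi_p[Z\cap K]\cap O^q.\]
This is closed in $O^q$, because $\pi_p[Z\cap K]$ is compact and $O^p$ is
Hausdorff. The open sets $(O^q)_{q\prec p}$ cover $O^p$, so $\pi_p[Z]$ is closed
in $O^p$.
\end{proof}

\begin{cor}\label{LCLH}
If $P$ is an abstract local bi-pseudobasis then $\LT(P)$ is locally compact and
locally Hausdorff.
\end{cor}

\begin{proof}
Use the Stone model. If $q\prec p$ then $Y_q\Subset Y_p$, and applying $\pi_p$
gives $O^q\Subset O^p$. Every filter containing $p$ contains such a $q$, so the
open sets $O^p$, which cover $\LT(P)$, are locally compact Hausdorff spaces.
\end{proof}

The Stone model also tells us when all of $\LT(P)$ is Hausdorff. As in
\cite{BSH}, call $T\subseteq P$ \emph{tight} if $T=T^\prec$ and
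$\bigcap_{e\in E}e^\succ\not\Cov P\setminus T$ for all finite $E\subseteq T$.
The space $\mathcal{T}(P)$ of non-empty tight sets has the topology generated by
\[N^p_R=\{T\in\mathcal{T}(P):p\in T\text{ and }R\Cov P\setminus T\}.\]
The following is \cite[Theorem 2.13]{BS}.

\begin{thm}\label{Hausdorff}
For an abstract local bi-pseudobasis $P$, these are equivalent.
\begin{enumerate}
\item\label{H1} $\LT(P)$ and $\mathcal{T}(P)$ are the same topological space.
\item\label{H2} $\LT(P)$ is Hausdorff.
\item\label{H3} $P$ is an abstract bi-pseudobasis.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(Y_p)$ be the Stone model.
\begin{itemize}
\item[\eqref{H1}$\Rightarrow$\eqref{H2}] Say $T,U\in\mathcal{T}(P)$ and
$r\in U\setminus T$. Take $t\in T$ and $f\in U$ with $f\prec r$. Then
$N^t_f\ni T$ and $N^f_\emptyset\ni U$ are disjoint, by tightness.

\item[\eqref{H2}$\Rightarrow$\eqref{H3}] By \eqref{Agree}, $\pi_r=\pi_s$ on
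$Y_{r^\succ\cap s^\succ}$. By \eqref{Dense} and \eqref{H2}, they then agree at
every $y\in Y_r\cap Y_s$. So the filter $\pi_r(y)=\pi_s(y)$ contains some
$u\prec r,s$, and $y\in Y_u$. Now \eqref{Equal} yields \eqref{Meet}.

\item[\eqref{H3}$\Rightarrow$\eqref{H1}] If $r,s\in T\in\mathcal{T}(P)$, take
$r',s'\in T$ below them. As in \cite{BS}, \eqref{Meet} and tightness then force
$T$ to meet $r^\succ\cap s^\succ$. So $T$ is a filter, and clearly a locally
tight one. Conversely, \eqref{Equal} shows that $T_y=\{q:y\in Y_q\}$ is a filter
for $y\in Y_p$, so $T_y=\pi_p(y)$. For finite $E\subseteq T_y$, the set
$\bigcap_{e\in E}e^\succ$ meets $T_y$, while $y\notin Y_{P\setminus T_y}$. So
$T_y$ is tight, by \eqref{Closure}, and the two spaces have the same points.

By \eqref{Equal}, $Y_p\cap Y_{P\setminus T}\subseteq Y_{p^\succ\setminus T}$ for
any filter $T$, so \eqref{Closure} gives $O^p_R=N^p_R$ whenever $R\Cov p$. For
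arbitrary $R$, say $T_y\in N^p_R$. By \eqref{Closure}, \eqref{M1} and
compactness, $R\Cov H$ for some finite $H\prec P\setminus T_y$. Then
$y\notin\overline{Y_H}$, and $T_z\in N^p_R$ for all
$z\in Y_p\setminus\overline{Y_H}$. As $\pi_p$ is a quotient map, $N^p_R$ is open
in $\LT(P)$.\qedhere
\end{itemize}
\end{proof}

\section{Concrete Local Bi-Pseudobases}\label{Concrete}

Now we apply Theorem \ref{Quotient} to models that do separate points. The
definition below is \cite[Definition 3.1]{BS}, whose covering axiom is absorbed
by our convention that filters are non-empty.

\begin{dfn}
A family $P$ of non-empty open Hausdorff subspaces of $X$ is a \emph{concrete
local bi-pseudobasis} if
\begin{enumerate}
\item\label{C1} $T_x=\{p\in P:x\in p\}$ is a filter with respect to $\Subset$,
for each $x\in X$,
\item\label{C2} each non-empty open subset of $X$ contains a member of $P$, and
\item\label{C3} $x\mapsto T_x$ is injective.
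\end{enumerate}
\end{dfn}

For example, if $X$ is locally compact and locally Hausdorff then we can take
all non-empty open Hausdorff subspaces.

\begin{thm}\label{Recovery}
For any concrete local bi-pseudobasis $P$ of $X$, the order $\Subset$ makes $P$
an abstract local bi-pseudobasis, and $x\mapsto T_x$ is a homeomorphism
$X\to\LT(P)$.
\end{thm}

\begin{proof}
Take $\prec$ to be $\Subset$, which is transitive, and round by \eqref{C1}. We
claim that $Y_p=p$ defines a model. Indeed, \eqref{C1} gives \eqref{M1} and
\eqref{M2}, and shows that members of $P$ intersect iff they have a common lower
bound. For \eqref{M3}, take $Q,R\subseteq p^\succ$. If
$Y_Q\Subset Y_R=Y_{R^\succ}$ then $Y_Q\subseteq Y_F$ for some finite $F\prec R$,
and so $Q\Den F$. Conversely, say $Q\Den F\prec R$ with $F$ finite. Then
$Y_F\subseteq K\subseteq Y_R$ for some compact $K$, which is closed in $p$. If
some $q\in Q$ were not contained in $K$, then \eqref{C2} and roundness would
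give $q'\prec q$ disjoint from $K$, contradicting $Q\Den F$. So
$Y_Q\Subset Y_R$, proving the claim.

If $r,s\preceq p$ then $r,s\subseteq p$, by \eqref{M1}. Compact subsets of the
Hausdorff space $p$ have compact intersections, so $r'\prec r$ and $s'\prec s$
imply $r'\cap s'\Subset r\cap s$. By \eqref{C1} and \eqref{M3}, this is
\eqref{Meet}.

Finally, $T_x=\pi_p(x)$ for $x\in p$, as these filters contain $p$ and agree on
$p^\succ$. By \eqref{C3} and Theorem \ref{Quotient}, $x\mapsto T_x$ is an
injection taking each $p$ homeomorphically onto $O^p$. These open sets cover $X$
and $\LT(P)$ respectively.
\end{proof}

\section{Ordered Groupoids}\label{Ordered}

In a groupoid we write $\src(g)=g^{-1}g$ and $\rng(g)=gg^{-1}$. For subsets,
$AB$ is the set of all defined products $ab$ with $a\in A$ and $b\in B$, and
square brackets denote images. In this notation, \cite[Definition 4.2]{BS} reads
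as follows.

\begin{dfn}
An \emph{ordered groupoid} is a groupoid $G$ with a transitive relation $\prec$
such that, for all composable $g,h\in G$,
\[(gh)^\succ=g^\succ h^\succ,\qquad(g^{-1})^\succ=(g^\succ)^{-1},\qquad
\rng(g)^\succ=\rng[g^\succ].\]
\end{dfn}

Thus inversion is an order automorphism, which lets us interchange $\src$ and
$\rng$ in any statement. For a filter $T\subseteq G$, put
\[\src(T)=\src[T]^\prec\qquad\text{and}\qquad\rng(T)=\rng[T]^\prec.\]
As $\src$ and $\rng$ preserve $\prec$, these are filters containing $\src[T]$
and $\rng[T]$ respectively.

\begin{prp}\label{Rigid}
The source map is an order isomorphism $g^\succ\to\src(g)^\succ$, for each
$g\in G$. If $T$ is a filter containing $g$ then
\begin{equation}\label{SourceSegment}
\src[T\cap g^\succ]=\src(T)\cap\src(g)^\succ.
\end{equation}
Consequently, two filters with a common element and the same source are equal.
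\end{prp}

\begin{proof}
The map is order preserving and onto, by definition. Take $a,b\prec g$. If
$\src(a)=\src(b)$ then $ab^{-1}\prec\rng(g)$, so $ab^{-1}$ is a unit and $a=b$.
If $\src(a)\prec\src(b)$ then $\src(a)=\src(a')$ for some $a'\prec b$, so
$a=a'\prec b$. Thus we have an isomorphism.

In \eqref{SourceSegment}, $\subseteq$ is clear. An element on the right has the
form $\src(a)$, where $a\prec g$ and $\src(t)\prec\src(a)$ for some $t\in T$. We
can take $t\prec g$, in which case $t\prec a$ and so $a\in T$. The last
statement follows, as $g$ and $\src(T)$ determine $T\cap g^\succ$.
\end{proof}

For partial orders, the first statement is the standard restriction property of
\cite[\S4.1]{Lawson1998}. For inverse semigroups, the last one can be found in
\cite{Lawson2010} and \cite[\S3]{ACHJL}. It reduces each groupoid axiom to
naming a single element.

\begin{prp}\label{FilterGroupoid}
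The filters in $G$ form a groupoid with source $\src$, range $\rng$, inverse
$T\mapsto T^{-1}$ and product
\[T\cdot U=(TU)^\prec\qquad\text{when}\qquad\src(T)=\rng(U).\]
\end{prp}

\begin{proof}
Say $\src(T)=\rng(U)$ and $t\in T$. All sufficiently small $u\in U$ satisfy
$\rng(u)\prec\src(t)$, and then \eqref{SourceSegment} yields
$t'\in T\cap t^\succ$ with $\src(t')=\rng(u)$. The symmetric statement holds
too. In particular, below each pair in $T\times U$ lies a composable pair in
$T\times U$. Hence $TU$ is non-empty and directed, so $T\cdot U$ is a filter
containing $TU$, and
\[\src(T\cdot U)=\src[TU]^\prec=\src(U),\qquad
\rng(T\cdot U)=\rng[TU]^\prec=\rng(T).\]
Also $\src(T^{-1})=\rng(T)$, and $\src(T)$ is its own source and range, being
generated by units. Each remaining axiom thus equates filters with the same
source, so by Proposition \ref{Rigid} we only need a common element. For any
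$t\in T$, we can use
\[t\ \text{ for }\ T\cdot\src(T)=T=\rng(T)\cdot T,\qquad
\src(t)\ \text{ for }\ T^{-1}\cdot T=\src(T),\]
and $\rng(t)$ for $T\cdot T^{-1}=\rng(T)$. For
$(T\cdot U)\cdot V=T\cdot(U\cdot V)$, any sufficiently small $u\in U$ has
$t\in T$ and $v\in V$ such that $tuv$ is defined, and $tuv$ lies in both sides.
\end{proof}

In particular, $\src(T)=(T^{-1}T)^\prec$ and $\rng(U)=(UU^{-1})^\prec$, so both
the product and its domain are those of \cite[\S5]{BS}.

\section{The Locally Tight Groupoid}\label{Groupoid}

Recall that a groupoid with a topology is \emph{\'etale} if its inverse and
product are continuous and its source map is open.

\begin{center}
\textbf{Now assume the ordered groupoid $G$ is an abstract local
bi-pseudobasis.}
\end{center}

\begin{prp}\label{SourceHomeo}
For each $g\in G$, $\src$ restricts to a homeomorphism $O^g\to O^{\src(g)}$.
\end{prp}

\begin{proof}
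Let $(Y_g)$ be the Stone model of $G$. The model axioms at $g$ involve only the
order on $g^\succ$, which $\src$ carries isomorphically onto $\src(g)^\succ$. So
$Y'_g=Y_{\src(g)}$ defines another model of $G$. Theorem \ref{Quotient} now
gives two quotient maps with the same domain,
\[\pi'_g:Y_{\src(g)}\to O^g\qquad\text{and}\qquad
\pi_{\src(g)}:Y_{\src(g)}\to O^{\src(g)}.\]
By \eqref{Segment} and \eqref{SourceSegment}, the filters $\src(\pi'_g(y))$ and
$\pi_{\src(g)}(y)$ both meet $\src(g)^\succ$ in $\{e\prec\src(g):y\in Y_e\}$.
Both contain $\src(g)$, so
\[\src\circ\pi'_g=\pi_{\src(g)}.\]
Hence $\src$ is a quotient map from $O^g$ onto $O^{\src(g)}$. It is injective,
by Proposition \ref{Rigid}, and so a homeomorphism.
\end{proof}

\begin{thm}\label{Main}
Under the operations of Proposition \ref{FilterGroupoid}, $\LT(G)$ is an \'etale
groupoid which is locally compact and locally Hausdorff.
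\end{thm}

\begin{proof}
The last two properties come from Corollary \ref{LCLH}. Inversion is an order
automorphism of $G$, so it induces a homeomorphism of $\LT(G)$. By Proposition
\ref{SourceHomeo}, $\src$ is a local homeomorphism from $\LT(G)$ to itself, and
hence open.

Every composable pair in $\LT(G)$ lies in $O^t\times O^u$ for some composable
$t,u\in G$. For all composable $(T,U)$ in this open set, we have
$\src(U)\in O^{\src(u)}=O^{\src(tu)}$ and
\[T\cdot U=(\src|_{O^{tu}})^{-1}(\src(U)),\]
because both sides are filters containing $tu$ with source $\src(U)$. This
formula shows that $T\cdot U$ is locally tight and depends continuously on
$(T,U)$.
\end{proof}

We finish with the converse, which extends Exel's reconstruction of ample
groupoids in \cite{Exel2010}. Recall that a \emph{bisection} is a subset on
which $\src$ and $\rng$ are injective. Bisections form a groupoid under the
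setwise operations, where $p$ and $q$ are composable when $\src[p]=\rng[q]$.

\begin{thm}\label{Converse}
Let $X$ be an \'etale groupoid and let $G$ be a subgroupoid of its bisections.
If $(G,\Subset)$ is an ordered groupoid and $G$ is a concrete local
bi-pseudobasis of $X$, then $x\mapsto T_x$ is an isomorphism of topological
groupoids $X\to\LT(G)$.
\end{thm}

\begin{proof}
The map is a homeomorphism, by Theorem \ref{Recovery}, and clearly preserves
inverses. Take $x\in p\in G$. As $p$ is a bisection, each $q\Subset p$ contains
$x$ iff $\src[q]$ contains $\src(x)$. By Proposition \ref{Rigid}, the filters
$\src(T_x)$ and $T_{\src(x)}$ therefore agree below their common element
$\src[p]$. So $\src(T_x)=T_{\src(x)}$, and likewise $\rng(T_x)=T_{\rng(x)}$.

By injectivity, $T_x$ and $T_y$ are thus composable iff $x$ and $y$ are. In that
case, take composable $p\in T_x$ and $q\in T_y$. Both $T_x\cdot T_y$ and
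$T_{xy}$ contain $pq$ and have source $T_{\src(y)}$, so they are equal, by
Proposition \ref{Rigid}.
\end{proof}

\end{document}
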